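# Exact lower bounds on the stiffness and order of the three-dimensional gauge glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove sharp lower bounds on the domain-wall energy and the glass correlations of gauge glasses with uniformly distributed phase shifts. The bounds depend only on the resistance of one path of Villain bonds and hold whatever the other interactions are. They show that a positive stiffness exponent and Edwards–Anderson order can both be obtained on the simple cubic lattice by strengthening an arbitrarily small fraction of the bonds. The change in the couplings can be made arbitrarily small in $p$-th mean, for any $p<2$. For the Villain model with equal couplings we obtain $\theta\ge-1$ and $\xi\ge J/T$, and with columnar disorder $\theta\ge0$. Positivity of $\theta$ for equal couplings and independent phase shifts is not proved here.

---

Whether a disordered type-II superconductor in a magnetic field has a true low-temperature phase, the vortex glass [1], is usually studied through the gauge glass,

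$$
H=\sum_{b=(i,j)}V_b(\varphi_b),\qquad \varphi_b=\theta_i-\theta_j-A_b . \tag{1}
$$

The sum runs over the bonds of a periodic simple cubic lattice of $N=L^3$ sites. The quenched phase shifts $A_b$ are independent and uniform on $[0,2\pi]$.

Two kinds of bond are in common use. A *cosine bond* has $V_b=-J_b\cos\varphi_b$. A *Villain bond* [2] has the Boltzmann weight

$$
w_b(\varphi)=\sum_{m\in\mathbb Z}\exp\!\left[-\frac{J_b(\varphi-2\pi m)^2}{2T}\right], \tag{2}
$$

and at $T=0$ the energy $\tfrac12J_b\min_m(\varphi-2\pi m)^2$. Villain bonds underlie the vortex representation used in Refs. [3,4]. We write $\langle\cdot\rangle$ for thermal averages and $[\cdot]$ for disorder averages.

The stiffness exponent $\theta$ is defined by $W(L)=[\Delta E^2]^{1/2}\sim L^\theta$. Here $\Delta E=E_{\rm P}-E_{\rm AP}$ is the difference between the ground-state energies with periodic and antiperiodic boundary conditions. From sizes up to $L=8$, Maucourt and Grempel [5] estimated $\theta=0.077\pm0.011$ for cosine bonds with $J_b=J$, and inferred an ordered phase. Later work, using other measures of the stiffness, found larger values [4,6], such as $\theta=0.27\pm0.01$ [6]. Monte Carlo simulations gave $T_c=(0.47\pm0.03)J$ [7].

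All of this evidence is numerical. Order has been proved in three dimensions for weak phase disorder on the Nishimori line [8], but that line reaches the uniform distribution only at infinite temperature. Spin-glass order has also been proved for Ising spins on Migdal–Kadanoff lattices [9,10] and with long-range couplings [11]. We know of no earlier rigorous lower bound on $W(L)$ for model (1).

In this paper we derive such bounds and use them to prove both conclusions of Ref. [5] for nearest-neighbor models close to the one simulated there. We fall short of proving them for that model itself, in two respects. Our argument needs Villain bonds along one path. It also gives $\theta>0$ only when some of the couplings are large.

For a path or loop $\gamma$ without repeated bonds, define its resistance

$$
R(\gamma)=\sum_{b\in\gamma}J_b^{-1}. \tag{3}
$$

Antiperiodic boundary conditions are imposed by adding $\pi$ to $A_b$ on the bonds that cross a fixed plane. We call a loop *winding* if it crosses that plane an odd number of times. At $T>0$ we write $\Delta F=F_{\rm P}-F_{\rm AP}$ for the free-energy difference.

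In the first two theorems, only the phase shifts on $\gamma$ are averaged. The remaining bonds may be of either kind, with arbitrary fixed couplings and phase shifts. The bounds therefore also hold after averaging over those bonds.

**Theorem 1.** *Let $\gamma$ be a winding loop of Villain bonds with resistance $R$. Then $\Delta E$ has a probability density satisfying*

$$
\mathcal P(\Delta E)\le \frac{R}{\pi^2},\qquad\text{and hence}\qquad W\ge\frac{\pi^2}{\sqrt{12}\,R}. \tag{4}
$$

*At every $T>0$,*

$$
[\Delta F^2]\ge\frac{\pi^4}{12R^2}-\frac{\pi^2T^2}{6}. \tag{5}
$$

**Theorem 2.** *Let $\gamma$ be a path of Villain bonds from $x$ to $y$ with resistance $R$. At every $T>0$,*

$$
C(x,y)\equiv\Big[\big|\langle e^{i(\theta_x-\theta_y)}\rangle\big|^2\Big]\ge e^{-TR}. \tag{6}
$$

The bounds (4) and (6) are equalities when $\gamma$ is the whole system. Thus no amount of frustration in the surroundings can reduce $W$ or $C$ below the value for the isolated loop or path.

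To state the main application, let $q=N^{-1}\sum_x e^{i(\theta_x^{(1)}-\theta_x^{(2)})}$ be the overlap of two replicas.

**Theorem 3.** *Fix $1\le p<2$, $0<\eta<2/p-1$ and $\varepsilon>0$. On the cubic lattices of side $L=2^K$, with $K$ large, there is a choice of bonds with the following properties. It is translation invariant in distribution and independent of the phase shifts.*

*(a) All but a fraction at most $\varepsilon$ of the bonds are cosine bonds with coupling $J$. The others are Villain bonds, and $[\,|J_b-J|^p\,]\le\varepsilon J^p$.*

*(b) The stiffness exponent is positive:*

$$
W(L)\ge\frac{\pi^2J}{\sqrt{12}}\,L^{\eta},\qquad
\mathrm{Prob}\big(|\Delta E|\le g\big)\le\frac{2g}{\pi^2JL^{\eta}}\quad(g>0). \tag{7}
$$

*(c) There is Edwards–Anderson order: $[\langle|q|^2\rangle]\ge c\,e^{-TR_0}$ for every $T>0$, where $c>0$ and $R_0<\infty$ do not depend on $L$ or $T$.*

The proofs rest on an imaginary shift of the vector potential. Completing the square in (2) gives the quasi-periodicity of the theta function,

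$$
w_b\!\left(\varphi-\frac{iT}{J_b}\right)=e^{T/2J_b}\,e^{i\varphi}\,w_b(\varphi). \tag{8}
$$

Complex translations were used by McBryan and Spencer [12] to bound correlations from above. We obtain bounds in the opposite direction by averaging the logarithm of the shifted partition function. The inequality needed is a special case of the classical convexity of the Ronkin function [13]. We include its proof.

**Lemma.** *Let $\Phi$ be an entire function on $\mathbb C^n$ that is $2\pi$-periodic in each variable and positive on $\mathbb R^n$. Let $A$ be uniform on $[0,2\pi]^n$. Then for every $h\in\mathbb R^n$,*

$$
\big[\ln|\Phi(A+ih)|\big]\ \ge\ \big[\ln\Phi(A)\big]. \tag{9}
$$

*Proof.* The function $\zeta\mapsto\Phi(A+\zeta h)$ is entire. By periodicity, it is bounded on the strip $|\mathrm{Im}\,\zeta|\le1$, uniformly in $A$. The logarithm of its modulus is therefore subharmonic and bounded above on the strip, so

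$$
\ln\Phi(A)\le\int\ln|\Phi(A+\zeta h)|\,\omega(d\zeta).
$$

Here $\omega$ is the harmonic measure of the strip seen from $0$, a probability measure on the two lines $\zeta=t\pm i$.

Average over $A$. The two integrations can be exchanged because the integrand is bounded above. The real shift $th$ leaves the distribution of $A$ unchanged. Also $|\Phi(A-ih)|=|\Phi(A+ih)|$, because $\Phi$ is real on $\mathbb R^n$. Every point of the two lines thus contributes $[\ln|\Phi(A+ih)|]$, which proves (9). ∎

From now on, orient the bonds of $\gamma$ along $\gamma$. Reversing a bond changes the sign of $A_b$ and so does not affect its distribution. Let $A$ denote the vector of phase shifts on $\gamma$, and put

$$
h_b=T/J_b,\qquad S=\sum_{b\in\gamma}A_b .
$$

By (2), a partition function regarded as a function of $A$ satisfies the hypotheses of the Lemma. By (8), the shift $A\to A+ih$ multiplies the Boltzmann weight of each configuration by

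$$
e^{TR/2}\exp\Big(i\sum_{b\in\gamma}\varphi_b\Big). \tag{10}
$$

*Proof of Theorem 2.* Along the path, $\sum_b\varphi_b=\theta_x-\theta_y-S$. Equation (10) then gives

$$
Z(A+ih)=e^{TR/2}\,e^{-iS}\,Z(A)\,\langle e^{i(\theta_x-\theta_y)}\rangle .
$$

The Lemma with $\Phi=Z$ yields

$$
\Big[\ln\big|\langle e^{i(\theta_x-\theta_y)}\rangle\big|\Big]\ge-\frac{TR}{2},
$$

and (6) follows from Jensen's inequality. For an isolated path the $\varphi_b$ are thermally independent, with $\langle e^{i\varphi_b}\rangle=e^{-T/2J_b}$. In that case (6) is an equality. ∎

*Proof of Theorem 1.* Around the loop, the site phases cancel. With periodic boundary conditions, $\sum_b\varphi_b=-S$. With antiperiodic ones, the sum differs from $-S$ by an odd multiple of $\pi$. Hence

$$
\begin{aligned}
Z_{\rm P}(A+ih)&=e^{TR/2}e^{-iS}Z_{\rm P}(A),\\
Z_{\rm AP}(A+ih)&=-e^{TR/2}e^{-iS}Z_{\rm AP}(A).
\end{aligned}\tag{11}
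$$

Fix a real number $u$ and take $\Phi=Z_{\rm P}+e^{-u/T}Z_{\rm AP}$. Since $Z_{\rm AP}/Z_{\rm P}=e^{\Delta F/T}$, Eq. (11) gives

$$
\frac{|\Phi(A+ih)|}{\Phi(A)}=e^{TR/2}\,\tanh\frac{|\Delta F-u|}{2T}.
$$

By the Lemma,

$$
\left[\ln\coth\frac{|\Delta F-u|}{2T}\right]\le\frac{TR}{2}\qquad\text{for every }u. \tag{12}
$$

The left side of (12) is a smoothed version of the distribution of $\Delta F$. To see this, define

$$
k(s)=\frac{2}{\pi^2}\ln\coth\frac{|s|}{2}=\frac{4}{\pi^2}\sum_{m=1,3,5,\dots}\frac{e^{-m|s|}}{m}.
$$

The sums of $m^{-2}$ and $m^{-4}$ over positive odd integers are $\pi^2/8$ and $\pi^4/96$. Integrating term by term gives

$$
\int k(s)\,ds=1,\qquad\int s^2k(s)\,ds=\frac{\pi^2}{6}.
$$

Let $X$ be a random variable with the even density $k$, independent of the disorder. By (12), the density of $\Delta F+TX$ at $u$ satisfies

$$
\frac1T\left[k\!\left(\frac{u-\Delta F}{T}\right)\right]\le\frac{2}{\pi^2T}\cdot\frac{TR}{2}=\frac{R}{\pi^2}. \tag{13}
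$$

Among densities bounded by $1/a$, the smallest second moment is $a^2/12$, attained by the uniform density on $[-a/2,a/2]$. Taking $a=\pi^2/R$ gives

$$
[\Delta F^2]+\frac{\pi^2T^2}{6}\ge\frac{\pi^4}{12R^2},
$$

which is (5).

Now let $T\to0$ at fixed size. For every sample, each free energy converges to the corresponding ground-state energy, so $\Delta F+TX\to\Delta E$. For an open interval $I$, Fatou's lemma and (13) give

$$
\mathrm{Prob}(\Delta E\in I)\le \frac{R\,|I|}{\pi^2}.
$$

This is the density bound in (4). The bound on $W$ follows from the same second-moment inequality.

Finally, consider an isolated loop, and let $s\in[-\pi,\pi]$ be $S$ reduced modulo $2\pi$. Then $E_{\rm P}=s^2/2R$ and $E_{\rm AP}=(\pi-|s|)^2/2R$. The difference $\Delta E=(2\pi|s|-\pi^2)/2R$ is uniform on an interval of length $\pi^2/R$, so (4) cannot be improved. ∎

*Proof of Theorem 3.* We strengthen a nested family of sparse grids. Fix an integer $n_0\ge1$, to be chosen below, and let $K\ge n_0$. Choose an origin $o$ uniformly among the sites, and measure coordinates from $o$ modulo $L$.

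The *level* $n(b)$ of a bond is the largest $n\le K$ such that both coordinates transverse to the bond are divisible by $2^n$. If $n(b)<n_0$, make $b$ a cosine bond with coupling $J$. Otherwise make it a Villain bond with

$$
J_b=J\,2^{(1+\eta)\,n(b)}. \tag{14}
$$

The random origin makes this choice translation invariant in distribution.

(a) A fraction $4^{-n}$ of the bonds have level at least $n$. Put $r=2^{p(1+\eta)-2}$, which is less than $1$ by the assumption on $\eta$. Then

$$
[\,|J_b-J|^p\,]\le J^p\sum_{n\ge n_0}4^{-n}\,2^{p(1+\eta)n}=J^p\,\frac{r^{n_0}}{1-r}.
$$

Choose $n_0$ so large that $4^{-n_0}\le\varepsilon$ and $r^{n_0}/(1-r)\le\varepsilon$. This choice does not depend on $L$.

(b) The straight line through $o$ perpendicular to the twist plane is a winding loop. It consists of $L$ bonds of level $K$, so

$$
R=\frac{L}{JL^{1+\eta}}=\frac{1}{JL^{\eta}}.
$$

Theorem 1, applied for each fixed $o$, gives (7).

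(c) Let $G_n$ be the set of sites whose three coordinates are all divisible by $2^n$. In particular $G_K=\{o\}$.

Let $n_0\le n<K$. From a site of $G_n$ one reaches $G_{n+1}$ along at most three straight segments of length $2^n$, each joining two sites of $G_n$. All bonds of these segments have level at least $n$. Their total resistance is therefore at most $3\cdot2^{-\eta n}/J$.

Summing over $n$ connects any site of $G_{n_0}$ to $o$. Join two such routes and erase any loops. Any two sites of $G_{n_0}$ are then connected by a path of Villain bonds with resistance at most

$$
R_0=\frac{6\cdot2^{-\eta n_0}}{J\,(1-2^{-\eta})}. \tag{15}
$$

For fixed $o$ we have $[\langle|q|^2\rangle]=N^{-2}\sum_{x,y}C(x,y)$, and every term is nonnegative. Keep only the pairs in $G_{n_0}$, which contains a fraction $8^{-n_0}$ of the sites. Theorem 2 gives

$$
[\langle|q|^2\rangle]\ge64^{-n_0}\,e^{-TR_0}.\qquad ∎
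$$

In this model, Eq. (5) shows that the root-mean-square domain-wall free energy also grows at least as fast as $L^\eta$ at every fixed temperature.

One may instead take the unstrengthened bonds to be Villain bonds with coupling $J$. Every site is then within resistance $3\cdot2^{n_0-1}/J$ of $G_{n_0}$. It follows that

$$
C(x,y)\ge\exp\!\big\{-T\,(R_0+3\cdot2^{n_0}/J)\big\}
$$

for all pairs of sites, so the order parameter tends to $1$ as $T\to0$, uniformly in $L$.

For $p=1$ the exponent $\eta$ can be taken arbitrarily close to $1$. No exponent larger than $1$ is possible, by the standard spin-wave argument. At $T=0$ both kinds of bond satisfy

$$
V_b(\varphi+a)+V_b(\varphi-a)\le2V_b(\varphi)+J_ba^2 .
$$

Adding $\pi/L$, or $-\pi/L$, to the phase shift of every bond perpendicular to the twist plane exchanges the two boundary conditions, up to a gauge transformation. Use either ground state as a trial state for both shifts and average the two trial energies. This gives

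$$
|\Delta E|\le\frac{\pi^2}{2L^2}\sum_{b}J_b, \tag{16}
$$

where the sum is over those bonds. The right side is $O(L)$ whenever their average coupling is bounded.

We turn to equal couplings. If all bonds are Villain bonds with $J_b=J$, a straight winding loop has $R=L/J$. Equations (4) and (16) give

$$
\frac{\pi^2J}{\sqrt{12}\,L}\le W(L)\le\frac{\pi^2JL}{2}, \tag{17}
$$

so $-1\le\theta\le1$. Theorem 2 gives $C(x,y)\ge e^{-T|x-y|_1/J}$, where $|x-y|_1$ is the lattice distance. The glass correlation length is therefore at least $J/T$. Summing over $y$ gives

$$
\liminf_{L\to\infty}N[\langle|q|^2\rangle]\ge\coth^3\!\left(\frac{T}{2J}\right)\ge\left(\frac{2J}{T}\right)^3. \tag{18}
$$

Thus even if this model had no transition at positive temperature, its correlation length would diverge at least as fast as $1/T$.

A full power of $L$ is gained when the disorder is columnar. Draw independent uniform phase shifts in one lattice plane and repeat them in all $L$ parallel planes. Put $A_b=0$ on the bonds between planes, and twist along a direction within the planes.

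Repeating the two-dimensional ground state in every plane minimizes the energy of each plane and of each bond between planes. Hence $\Delta E=L\,\Delta E^{(2)}$, where $\Delta E^{(2)}$ is the domain-wall energy of one plane. Theorem 1 for that plane gives

$$
W(L)\ge\frac{\pi^2J}{\sqrt{12}}\qquad\text{for all }L. \tag{19}
$$

The three-dimensional Villain gauge glass with equal couplings and columnar disorder therefore has $\theta\ge0$.

In summary, the two properties that Ref. [5] inferred from small lattices, a positive stiffness exponent and order at positive temperature, hold rigorously for nearest-neighbor gauge glasses on the cubic lattice that differ from the simulated model on an arbitrarily sparse set of bonds. The phase shifts remain independent and uniform on every bond.

The order in these models is carried by unbounded couplings and persists at all temperatures. Theorem 3 therefore does not establish the transition seen in simulations. For equal couplings, the bound (17) remains well below the numerical estimates. Since Theorem 1 is exact for a single loop, a proof of $\theta>0$ in that case must use the combined effect of many winding loops.

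---

[1] M. P. A. Fisher, Phys. Rev. Lett. **62**, 1415 (1989); D. S. Fisher, M. P. A. Fisher and D. A. Huse, Phys. Rev. B **43**, 130 (1991).

[2] J. Villain, J. Phys. (Paris) **36**, 581 (1975).

[3] C. Wengel and A. P. Young, Phys. Rev. B **56**, 5918 (1997).

[4] J. M. Kosterlitz and N. Akino, arXiv:cond-mat/9806346; N. Akino and J. M. Kosterlitz, arXiv:cond-mat/0203299.

[5] J. Maucourt and D. R. Grempel, arXiv:cond-mat/9802242.

[6] H. G. Katzgraber and A. P. Young, arXiv:cond-mat/0205206.

[7] T. Olson and A. P. Young, arXiv:cond-mat/9912291.

[8] C. Garban and T. Spencer, arXiv:2109.01617.

[9] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[10] Y. R. Pei, arXiv:2609.38220.

[11] S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081, and references therein.

[12] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[13] L. I. Ronkin, *Introduction to the Theory of Entire Functions of Several Variables* (American Mathematical Society, Providence, 1974); M. Passare and H. Rullgård, Duke Math. J. **121**, 481 (2004).
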